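\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SP}{\mathbb{S}}
\newcommand{\HY}{\mathbb{H}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\HYP}{\mathcal{M}^n_{n-1}}
\newcommand{\IND}{\mathbf{1}}
\DeclareMathOperator{\CONV}{conv}

\begin{document}

\title{A short proof of the randomized Urysohn inequality\\
in spaces of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hack and Pivovarov proved that in spherical, Euclidean and hyperbolic
space, the expected measure of the hyperplanes meeting the convex hull of
independent random points, with given bounds on their densities, is
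smallest for uniform distributions on concentric balls. We give a short,
self-contained proof. It uses a variant of two-point symmetrization that
drives a bounded density directly to the indicator function of a ball. On
the sphere, the densities no longer have to be supported in open
hemispheres.
\end{abstract}

\section{Introduction}

Many isoperimetric inequalities for convex bodies already hold, on
average, for the random polytopes that approximate them. Urysohn's
inequality, by which balls have the least mean width $w$ among convex
bodies of given volume in $\R^n$, is of this kind. If $[K]_N$ denotes the
convex hull of $N$ independent uniform points in $K$, and $B_K$ a ball of
the same volume as $K$, then
\[
  \E\, w([K]_N) \geq \E\, w([B_K]_N);
\]
see \cite{HarPao}, and \cite{PP} for general bounded densities.

Up to a constant, $w(K)$ is the measure of the set of hyperplanes that
meet $K$. In this form it makes sense in each of the spaces
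$\M^n = \SP^n$, $\R^n$, $\HY^n$, and it is denoted by $U_1(K)$; notation
is fixed in Section~\ref{sec:background}. Gao, Hug and Schneider
\cite{GHS} showed that balls minimize $U_1$ at given volume in the curved
spaces as well. The randomized form of their inequality is the following
theorem of Hack and Pivovarov \cite[Theorem 1.1]{HP}.

\begin{theorem}\label{thm:main}
Let $N\in\N$, and let $f_1,\ldots,f_N\colon\M^n\to[0,\infty)$ be bounded
and integrable, with positive integrals. Put
\[
  I(f_1,\ldots,f_N) = \int_{(\M^n)^N} U_1(\CONV\{x_1,\ldots,x_N\})
  \prod_{i=1}^N f_i(x_i)\,dx_1\ldots dx_N .
\]
If $B_1,\ldots,B_N$ are concentric geodesic balls of volumes
$\lambda_n(B_i) = \|f_i\|_1/\|f_i\|_\infty$, then
\[
  I(f_1,\ldots,f_N) \geq
  I(\|f_1\|_\infty\IND_{B_1},\ldots,\|f_N\|_\infty\IND_{B_N}).
\]
\end{theorem}

For $\M^n=\SP^n$, the statement in \cite{HP} also assumes that each $f_i$
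is supported in an open hemisphere. We will not need this. The choice
$f_i=\IND_K/\lambda_n(K)$ gives $\E\,U_1([K]_N)\geq\E\,U_1([B_K]_N)$. The
randomized Blaschke--Santal\'o inequality \cite[Theorem 1.3]{HP} follows
too, again with no condition on the supports.

\begin{corollary}\label{cor:polar}
Let $\M^n=\SP^n$, and define $\tilde I$ like $I$, with the polar volume
$\lambda_n(\CONV\{x_1,\ldots,x_N\}^*)$ in place of
$U_1(\CONV\{x_1,\ldots,x_N\})$. For $f_i$ and $B_i$ as in
Theorem~\ref{thm:main},
\[
  \tilde I(f_1,\ldots,f_N) \leq
  \tilde I(\|f_1\|_\infty\IND_{B_1},\ldots,\|f_N\|_\infty\IND_{B_N}).
\]
\end{corollary}

The only earlier proof we know that covers all three geometries is the one
in \cite{HP}. It has two stages. In the first, a comparison of eight
convex hulls shows that $I$ decreases under two-point symmetrization, and
the approximation argument of Baernstein and Taylor \cite{BT} then leads
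to symmetric decreasing rearrangements. Two-point symmetrization can go no
further, because it preserves the distribution of a function. The second
stage therefore needs a different method to reach balls: polar
coordinates, a bathtub lemma, and a radial monotonicity property obtained
from another case analysis.

Our proof has one stage. Where two-point symmetrization replaces the
values $s,t\in[0,1]$ of a function at two mirror points by their maximum
and minimum, we replace them by
\[
  s+t-st \qquad\text{and}\qquad st.
\]
This keeps the mass and the upper bound $1$, but not the distribution, and
it moves mass inwards until the function is the indicator of a ball. So
the second stage disappears. Also, a class of functions defined by mass
and an upper bound is weakly closed, so no approximation by continuous
functions is required. Finally, a polytope misses a hyperplane exactly
when its vertices lie on one side of it, which reduces the comparison of
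convex hulls to multiplying out a product. Beyond basic integration
theory, we use only weak compactness in $L^2$ and Lebesgue's density
theorem.

Several ingredients are borrowed. Two-point symmetrization goes back to
Wolontis \cite{Wol}, and was applied to $U_1$ in \cite{GHS} and \cite{HP}.
The scheme of choosing, in a compact class, an element nearest to the ball
and improving it by one reflection is that of \cite{BT}, \cite{Ben} and
\cite{BS}. Lemma~\ref{lem:ball} is the analogue for our operation of a
well-known identity for two-point symmetrization; see \cite{BF}.
Expressing mean values of random polytopes through the masses of
halfspaces is classical; see \cite{Efr}. The inequality for products in
Lemma~\ref{lem:half} is a relative of Lorentz's two-point inequality (see
\cite[Section 6]{BH}), and the expansion in sums and differences that
proves it is familiar from \cite{Gin}. Fractional versions of sets were
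used in discrete isoperimetry by Bollob\'as and Leader \cite{BL}. Our
contribution is to use the modified operation above, together with the
halfspace formula, to prove Theorem~\ref{thm:main}.

\section{Background material}\label{sec:background}

\subsection{Spaces of constant curvature}

Let $d$ be the geodesic distance and $\lambda_n$ the volume on $\M^n$.
Balls are closed. A \emph{hyperplane} is a complete totally geodesic
hypersurface (on $\SP^n$, a great subsphere). The complement of a
hyperplane $M$ consists of two \emph{open} halfspaces $M^+$ and $M^-$. The
space $\HYP$ of hyperplanes carries a locally finite measure $dM$ that is
invariant under all isometries; its normalization plays no role. As in
\cite{HP}, we put
\[
  U_1(K) = \int_{\HYP}\chi(K\cap M)\,dM,
\]
where $\chi$ is $1$ on nonempty sets and $0$ on the empty set.

A set is \emph{convex} if it contains the shortest geodesic between any
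two of its points, antipodal pairs on $\SP^n$ excepted, and $\CONV A$ is
the smallest convex set containing $A$. Open and closed halfspaces are
convex. The \emph{polar} of $K\subseteq\SP^n$ is
$K^*=\{u\in\SP^n : u\cdot x\leq 0\text{ for all }x\in K\}$.

The \emph{reflection} $\rho$ in a hyperplane $H$ is an involutive isometry
that fixes $H$ pointwise and exchanges $H^+$ and $H^-$. Any two distinct
points are exchanged by some reflection, and for $p\in H^+$ one has
\begin{equation}\label{eq:bisector}
  H^+=\{z\in\M^n : d(z,p)<d(z,\rho p)\}.
\end{equation}
We write $\bar h=h\circ\rho$, and call $h$ \emph{odd} if $\bar h=-h$. For
a measurable set $A$, the set $A\cap\rho A$ is $\rho$-invariant, so
\begin{equation}\label{eq:odd}
  \int_A h=\int_{A\setminus\rho A}h
  \qquad\text{if $h$ is odd and integrable.}
\end{equation}

\subsection{A variant of two-point symmetrization}

Let $\mathcal F$ be the set of integrable functions $\M^n\to[0,1]$,
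identified when they agree almost everywhere. Given a hyperplane $H$ with
a chosen side $H^+$, define for $f\in\mathcal F$
\[
  Tf=\begin{cases}
    f+\bar f-f\bar f & \text{on } H^+,\\
    f\bar f          & \text{on } H^-.
  \end{cases}
\]
On indicator functions, this is the usual two-point symmetrization. Since
$f+\bar f-f\bar f=1-(1-f)(1-\bar f)$, the values of $Tf$ lie in $[0,1]$.
Moreover,
\begin{alignat}{2}
  Tf+\overline{Tf} &= f+\bar f &\quad&\text{on } H^+\cup H^-,
    \label{eq:sum}\\
  Tf-\overline{Tf} &= f+\bar f-2f\bar f\geq|f-\bar f| &&\text{on } H^+,
    \label{eq:diff}
\end{alignat}
where the inequality holds because $f\bar f\leq\min\{f,\bar f\}$. By
\eqref{eq:sum}, $Tf\in\mathcal F$ and $\int Tf=\int f$. We write
$\mathbf f=(f_1,\ldots,f_N)$ for tuples, and
$T\mathbf f=(Tf_1,\ldots,Tf_N)$.

\section{Auxiliary results}

We need to know how $T$ affects the masses of balls and of halfspaces.
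Throughout this section, $H^+$, $\rho$ and $T$ are fixed.

\begin{lemma}\label{lem:ball}
If $f\in\mathcal F$ and $B$ is a ball with center in $H^+$, then
\[
  \int_B Tf-\int_B f=\int_{B\setminus\rho B}(1-f)\bar f\ \geq 0 .
\]
\end{lemma}

\begin{proof}
The function $Tf-f$ is odd by \eqref{eq:sum}, and it equals $(1-f)\bar f$
on $H^+$. By \eqref{eq:bisector}, $B\setminus\rho B\subseteq H^+$. Now
apply \eqref{eq:odd}.
\end{proof}

For a tuple $\mathbf f$ of nonnegative integrable functions and a
measurable set $S$, put
\[
  P_{\mathbf f}(S)=\prod_{i=1}^N\int_S f_i .
\]

\begin{lemma}\label{lem:half}
If $\mathbf f\in\mathcal F^N$ and $S$ is an open halfspace, then
\[
  P_{T\mathbf f}(S)+P_{T\mathbf f}(\rho S)
  \geq P_{\mathbf f}(S)+P_{\mathbf f}(\rho S).
\]
\end{lemma}

\begin{proof}
The set $S\setminus\rho S$ is the intersection of an open and a closed
halfspace. It is convex and has no antipodal points, so it is connected.
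It misses $H$, whose points are fixed by $\rho$, and hence lies on one
side of $H$. Exchanging $S$ and $\rho S$ if necessary, we may assume that
$S\setminus\rho S\subseteq H^+$. Using \eqref{eq:odd}, let
\[
  a_i=\frac12\int_S(f_i+\bar f_i),\qquad
  b_i=\frac12\int_S(f_i-\bar f_i)
     =\frac12\int_{S\setminus\rho S}(f_i-\bar f_i).
\]
Then
\[
  P_{\mathbf f}(S)+P_{\mathbf f}(\rho S)
  =\prod_{i=1}^N(a_i+b_i)+\prod_{i=1}^N(a_i-b_i)
  =2\sum_{J}\,\prod_{i\notin J}a_i\prod_{i\in J}b_i,
\]
where $J$ runs over the subsets of $\{1,\ldots,N\}$ of even cardinality.
When $\mathbf f$ is replaced by $T\mathbf f$, each $a_i\geq0$ is unchanged
by \eqref{eq:sum}, and each $b_i$ is replaced by a number that is at least
$|b_i|$ by \eqref{eq:diff}. So no term of the sum decreases.
\end{proof}

\section{Proof of main theorem}

Let $x_1,\ldots,x_N\in\M^n$; on the sphere we discard the null set of
tuples that contain an antipodal pair. If the points all lie in $M^+$, or
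all in $M^-$, then so does their convex hull. Otherwise one of the points,
or a segment between two of them, meets $M$. Thus
\[
  \chi(\CONV\{x_1,\ldots,x_N\}\cap M)
  =1-\prod_{i=1}^N\IND_{M^+}(x_i)-\prod_{i=1}^N\IND_{M^-}(x_i),
\]
and Tonelli's theorem gives
\begin{equation}\label{eq:I}
  I(\mathbf f)=\int_{\HYP}
  \bigl[P_{\mathbf f}(\M^n)-P_{\mathbf f}(M^+)-P_{\mathbf f}(M^-)\bigr]\,dM.
\end{equation}
The integrand is nonnegative, and the value $+\infty$ is allowed.

\begin{proposition}\label{prop:mono}
For every $\mathbf f\in\mathcal F^N$ and every choice of $H^+$, we have
$I(T\mathbf f)\leq I(\mathbf f)$.
\end{proposition}

\begin{proof}
Since $dM$ is $\rho$-invariant, \eqref{eq:I} yields
\[
  2I(\mathbf f)=\int_{\HYP}\Bigl[2P_{\mathbf f}(\M^n)
  -\sum_{S\in\{M^+,M^-\}}
  \bigl(P_{\mathbf f}(S)+P_{\mathbf f}(\rho S)\bigr)\Bigr]\,dM.
\]
Passing to $T\mathbf f$ does not change $P_{\mathbf f}(\M^n)$, and by
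Lemma~\ref{lem:half} it does not decrease the sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $e\in\M^n$; all balls below are centered at $e$. As $I$ is homogeneous
in each argument, it is enough to show that
\begin{equation}\label{eq:goal}
  I(\mathbf f)\geq I(\IND_{B_1},\ldots,\IND_{B_N})
  \quad\text{if }\mathbf f\in\mathcal F^N
  \text{ and }\lambda_n(B_i)=\int f_i .
\end{equation}
We may assume that the $f_i$ vanish outside a ball $D$. Indeed, replacing
each $f_i$ by $f_i\IND_D$ does not increase the left side of
\eqref{eq:goal}. As $D$ exhausts $\M^n$, the corresponding balls increase
to the $B_i$ up to null sets, and monotone convergence applies to the
right side.

Let $\mathcal P$ be the set of all $\mathbf g\in\mathcal F^N$ that vanish
outside $D$ and satisfy
\[
  \int g_i=\int f_i\quad(1\leq i\leq N),\qquad
  I(\mathbf g)\leq I(\mathbf f).
\]
It contains $\mathbf f$ and is bounded in $L^2(D)^N$, so every sequence in
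$\mathcal P$ has a weakly convergent subsequence. The limit lies in
$\mathcal P$: integrals over each measurable set converge, which preserves
the masses and the bounds $0\leq g_i\leq1$, and also makes the integrand
in \eqref{eq:I} converge for every $M$, so that Fatou's lemma preserves
the bound on $I$. Hence the weakly continuous functional
\[
  L(\mathbf g)=\sum_{i=1}^N\int_{B_i}g_i
\]
attains its maximum on $\mathcal P$ at some $\mathbf g$. We claim that
$g_i=\IND_{B_i}$ for all $i$, which proves \eqref{eq:goal}.

Suppose that $g_j\neq\IND_{B_j}$. Since $0\leq g_j\leq 1$ and
$\int g_j=\lambda_n(B_j)$, both of the sets
\[
  X=\{z\in B_j: g_j(z)<1\},\qquad Y=\{z\notin B_j: g_j(z)>0\}
\]
have positive measure. Choose density points $x\in X$ and $y\in Y$ of
these sets. Let $\rho$ be the reflection that exchanges $x$ and $y$, let
$H^+$ be the side containing $x$, and let $T$ be the associated operation.
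As $d(e,x)<d(e,y)$, we have $e\in H^+$ by \eqref{eq:bisector}, so
Lemma~\ref{lem:ball} applies to $D$ and to every $B_i$.

Applied to $D$, it gives $\int_D Tg_i\geq\int g_i=\int Tg_i$, so $Tg_i$
vanishes outside $D$. By Proposition~\ref{prop:mono}, it follows that
$T\mathbf g\in\mathcal P$. Applied to the $B_i$, and combined with
$X\cap\rho Y\subseteq B_j\setminus\rho B_j$, it gives
\[
  L(T\mathbf g)-L(\mathbf g)\geq\int_{X\cap\rho Y}(1-g_j)\bar g_j .
\]
The integrand is positive on $X\cap\rho Y$, and this set has positive
measure because $x$ is a density point of both $X$ and $\rho Y$. Thus
$L(T\mathbf g)>L(\mathbf g)$, contrary to the choice of $\mathbf g$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:polar}]
A point $u$ belongs to $\CONV\{x_1,\ldots,x_N\}^*$ exactly when
$u\cdot x_i\leq0$ for all $i$. Therefore
$\tilde I(\mathbf f)=\int_{\SP^n}P_{\mathbf f}(\{x:u\cdot x<0\})\,du$. If
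$dM$ is normalized to be a probability measure, \eqref{eq:I} becomes
\[
  I(\mathbf f)=\prod_{i=1}^N\|f_i\|_1
  -\frac{2\tilde I(\mathbf f)}{\lambda_n(\SP^n)}.
\]
Since $f_i$ and $\|f_i\|_\infty\IND_{B_i}$ have the same integral, the
claim follows from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
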